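\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Rec}{\operatorname{Rec}}
\newcommand{\dist}{\operatorname{dist}}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{Polycyclic Groups of Rectangle Exchanges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The rectangle exchange transformations of the $d$-dimensional cube form a group $\Rec_d$. For $d=1$ this is the group of interval exchanges, whose polycyclic subgroups are known to be virtually abelian. We prove that the same is true in every dimension. In particular, the integer Heisenberg group does not act faithfully by rectangle exchanges.

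More generally, we show that a distorted central element of a finitely presented group has finite order in every action by rectangle exchanges. It follows that a finitely generated solvable group of finite rank embeds in $\Rec_d$ if and only if it is virtually abelian. The same obstructions hold for topological full groups of products of minimal Cantor systems.
\end{abstract}

\maketitle

\section{Introduction}
Rectangle exchange transformations are the piecewise translations of a cube whose pieces have faces parallel to the coordinate hyperplanes. This paper is about the groups that they generate.

\begin{definition}
Let $X=[0,1)^d$. A \textit{box} is a product of $d$ intervals of the form $[a,b)$. A \textit{rectangle exchange transformation} is a bijection $f:X\to X$ for which there is a finite partition of $X$ into boxes such that $f$ is a translation on each box. These maps form a group, denoted by $\Rec_d$.
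\end{definition}

\begin{definition}
Let $G$ be a finitely generated group with word length $|\cdot|$. An element $z\in G$ is \textit{distorted} if it has infinite order and $|z^n|/n\to 0$ as $n\to\infty$.
\end{definition}

The basic example is the central element $z$ of the \textit{Heisenberg group}
\[
H=\langle x,y,z \mid [x,y]=z,\ [x,z]=[y,z]=1\rangle ,
\]
in which $z^{n^2}=[x^n,y^n]$.

\subsection{Background}
The group $\Rec_1$ consists of the interval exchange transformations. Novak \cite{N} proved that its finitely generated subgroups have no distorted elements, so it does not contain $H$. Dahmani, Fujiwara and Guirardel \cite{DFG2} proved that a virtually polycyclic group embeds in $\Rec_1$ if and only if it is virtually abelian. Cornulier \cite{C} obtained the restriction on polycyclic subgroups by another method. The paper \cite{DFG2} shows more: every finitely generated torsion-free solvable subgroup of $\Rec_1$ is virtually abelian.

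Rectangle exchanges were introduced by Haller \cite{H}, and the study of the group $\Rec_d$ was begun by Cornulier and Lacourte \cite{CL}. They compute its abelianization and show that its derived subgroup is simple. They also prove that $\Rec_d$ has no infinite Kazhdan subgroup and that $\Rec_3$ contains an infinite finitely generated torsion group.

Which polycyclic groups embed in $\Rec_d$ for $d\geq2$? To our knowledge this was not known, even for $H$ and $d=2$. The one-dimensional proofs depend on each map having finitely many discontinuity points, and the theorem on torsion-free solvable groups is false for $d\geq 2$ (Section \ref{examples}). One tool which works in all dimensions is the polynomial growth of orbits. By results of Le Boudec and Matte Bon \cite{LM}, it excludes the polycyclic groups that are not virtually nilpotent. It also excludes faithful actions of $H$ whose translation vectors generate a group of rank at most $3$. Growth cannot decide the general case, because $H$ itself has polynomial growth.

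\subsection{Main Results}
\begin{theorem}\label{main}
Let $G$ be a finitely presented group and let $z\in G$ be central and distorted. For every $d\geq1$ and every homomorphism $\rho:G\to\Rec_d$, the transformation $\rho(z)$ has finite order.
\end{theorem}

\begin{corollary}\label{nilp}
The Heisenberg group does not embed in $\Rec_d$ for any $d$. Every finitely generated nilpotent subgroup of $\Rec_d$ is virtually abelian.
\end{corollary}

A group has \textit{finite rank} if, for some $k$, each of its finitely generated subgroups is generated by $k$ elements. Polycyclic groups and finitely generated solvable subgroups of $\mathrm{GL}_n(\Q)$ have finite rank.

\begin{theorem}\label{solv}
Let $d\geq 1$. A finitely generated virtually solvable group of finite rank embeds in $\Rec_d$ if and only if it is virtually abelian. In particular, this holds for virtually polycyclic groups.
\end{theorem}

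The group of rectangle exchanges with flips embeds in $\Rec_d$ \cite{CL}, so these results apply to it as well. The method also has a symbolic version. Recall that the \textit{topological full group} of an action on a Cantor set consists of the homeomorphisms that agree locally with elements of the acting group.

\begin{theorem}\label{product}
Let $T_1,\dots,T_d$ be minimal homeomorphisms of Cantor sets $X_1,\dots,X_d$, and let $\mathcal F$ be the topological full group of the product action of $\Z^d$ on $X_1\times\dots\times X_d$. Then Theorem \ref{main} holds with $\mathcal F$ in place of $\Rec_d$. Every finitely generated virtually solvable subgroup of $\mathcal F$ of finite rank is virtually abelian.
\end{theorem}

The proofs use the product structure, which lets us change one coordinate of an action and leave the others alone. They do not cover exchanges of polytopes with slanted faces, and we do not know whether $H$ acts faithfully by such maps.

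\subsection{Outline}
Section 2 fixes notation and proves two elementary lemmas.

Section 3 contains the main tool, the Core Lemma. It says that a subset of $G$ which is thin in the direction of $z$ leaves a canonical component in its complement.

In Section 4, we prove Theorem \ref{main} by induction on the number of irrational coordinates.

Section 5 treats products of minimal systems.

In Section 6, we deduce the results on solvable groups and give two examples.

\section{Preliminaries}
In Sections 2--5, the group $G$ is finitely presented and $z\in G$ is central and distorted.

\subsection{The Cayley Graph}
Fix a finite symmetric generating set $S$ and a finite set of relators which includes the words $ss^{-1}$. Let $r\geq 2$ bound the lengths of the relators. The Cayley graph has an edge between $g$ and $sg$ for $s\in S$, and its metric is $\dist(g,h)=|hg^{-1}|$. Right multiplications are automorphisms of this graph. In particular, so is multiplication by $z$. Paths, connected sets and components in $G$ refer to induced subgraphs.

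\subsection{Cocycles}
Let $G$ act on a set $\Omega$, and let $\Gamma$ be a free abelian group of finite rank with the $\ell^1$ norm in some basis. A \textit{cocycle} is a map $c:G\times\Omega\to\Gamma$ such that
\[
c(gh,q)=c(g,hq)+c(h,q).
\]
All our cocycles satisfy $\|c(s,q)\|\leq M$ for some $M$ and all $s\in S$, $q\in\Omega$. Thus $\|c(g,q)\|\leq M|g|$.

\begin{lemma}\label{drift}
If $z^kq=q$, then $c(z^k,q)=0$.
\end{lemma}
\begin{proof}
We have $n\|c(z^k,q)\|=\|c(z^{kn},q)\|\leq M|z^{kn}|=o(n)$.
\end{proof}

\subsection{Periodic Points}
For $E\subseteq\{1,\dots,d\}$, let $\iota_E$ be the reflection of $[0,1]^d$ that replaces $x_i$ by $1-x_i$ for $i\in E$. If $f\in\Rec_d$, then $\iota_E f\iota_E$ agrees outside finitely many hyperplanes with a unique element $f^E\in\Rec_d$. The map $f\mapsto f^E$ is an automorphism of $\Rec_d$.

\begin{lemma}\label{periodic}
If every point of $X$ is periodic under $f^E$ for every $E$, then $f$ has finite order.
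\end{lemma}
\begin{proof}
Let $x\in[0,1]^d$. For each $E$ with $\iota_E(x)\in X$, some power of $f^E$ fixes $\iota_E(x)$. This power is a translation on a small box $\iota_E(x)+[0,\beta)^d$, so it is the identity there. The images of these boxes under the maps $\iota_E$ cover a neighborhood of $x$ in $[0,1]^d$. Hence some power of $f$ is the identity near $x$, outside finitely many hyperplanes. By compactness, one power of $f$ is the identity outside finitely many hyperplanes. Being a rectangle exchange, it is the identity.
\end{proof}

\section{Thin Sets and Their Cores}\label{thin}
Fix $k\geq1$ and put $\zeta=z^k$. This element is also central and distorted.

\begin{definition}
A \textit{line} is a coset $\langle\zeta\rangle g$. A subset of $G$ is \textit{large} if it contains two distinct points of one line. For $B\subseteq G$, let $B^+$ be the set of points at distance at most $r$ from $B$. We call $B$ \textit{thin} if no component of $B^+$ is large.
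\end{definition}

Subsets and right translates of thin sets are thin. The purpose of this section is to prove the following statement.

\begin{lemma}[Core]\label{core}
If $B$ is thin, then $G\setminus B$ has exactly one large component. This component meets some line in an infinite set.
\end{lemma}

We call this component the \textit{core} of $B$ and denote it by $K(B)$.

\subsection{Separation}
Fix a thin set $B$. For each component $D$ of $B^+$, put $C_D=B\cap D$. The sets $C_D$ partition $B$. Since balls are connected, $D=C_D^+$.

The first lemma is a standard fact about cutsets in finitely presented groups, due to Babson and Benjamini \cite{BB}. We use the parity argument of Tim\'ar \cite{T}.

\begin{lemma}\label{parity}
Let $x,y\in G\setminus B$. If $x$ and $y$ lie in the same component of $G\setminus C_D$ for every $D$, then they lie in the same component of $G\setminus B$.
\end{lemma}
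\begin{proof}
Let $P$ be the component of $x$ in $G\setminus B$, and suppose that $y\notin P$. Every edge leaving $P$ ends in $B$. Let $E_D$ be the set of those that end in $C_D$.

A loop which spells a relator has length at most $r$, so it meets at most one set $C_D$. It crosses $\bigcup_D E_D$ an even number of times, and hence crosses each $E_D$ an even number of times. Every closed path reduces to a trivial one by inserting and deleting such loops, so every closed path has this property.

A path from $x$ to $y$ crosses $\bigcup_D E_D$ an odd number of times, and so crosses some $E_D$ an odd number of times. Then every path from $x$ to $y$ crosses this $E_D$, and therefore meets $C_D$. This is a contradiction.
\end{proof}

The next lemma is modeled on the classification of tree isometries into elliptic and hyperbolic ones \cite{S}. Distortion excludes the hyperbolic case.

\begin{lemma}\label{outside}
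For each $D$, all the sets $\zeta^nD$ with $n\neq0$ lie in one component $O_D$ of $G\setminus C_D$. The set $I_D=G\setminus O_D$ is not large.
\end{lemma}
\begin{proof}
Write $D_n=\zeta^nD$ and $C_n=\zeta^nC_D$. Since $D$ is not large, the connected sets $D_n$ are pairwise disjoint. For $n\neq0$, let $W(n)$ be the component of $G\setminus C_0$ containing $D_n$. We claim that
\begin{equation}\label{between}
W(a)\neq W(b)\quad\Longrightarrow\quad W(-a)=W(b-a).
\end{equation}
Indeed, a shortest path from $D_b$ to $C_0$ lies in $W(b)\cup C_0$, so it avoids $C_a\subseteq W(a)$. Thus $D_b$ and $D_0$ lie in one component of $G\setminus C_a$. Multiplying by $\zeta^{-a}$ gives \eqref{between}.

Suppose that $W(m)\neq W(-m)$ for some $m\geq 1$. Applying \eqref{between} with $a=-m$ and $b=jm$, we find by induction that $W(jm)=W(m)$ for all $j\geq1$. In the same way, $W(-jm)=W(-m)$. It follows that $C_{jm}$ separates $D_0$ from $D_{nm}$ whenever $0<j<n$. A path from $x\in D$ to $\zeta^{nm}x$ must then meet $n-1$ disjoint sets. This gives $|\zeta^{nm}|\geq n-2$, contrary to distortion. Hence $W(m)=W(-m)$ for all $m\neq 0$.

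If $W(a)\neq W(b)$, then two applications of \eqref{between} now give
\[
W(a)=W(-a)=W(b-a)=W(a-b)=W(-b)=W(b),
\]
which is absurd. This proves the first statement.

Finally, suppose that $x\in I_D\cap\zeta^nI_D$ with $n\neq0$. Take a shortest path from $x$ to $C_0\cup C_n$. By symmetry, we may assume that it ends in $C_0$. It then avoids $C_n$, so $x$ and $D_0$ lie in one component of $G\setminus C_n$. That component is $\zeta^nO_D$, which contradicts $x\in\zeta^nI_D$.
\end{proof}

\subsection{Proof of the Core Lemma}
Put $K=\bigcap_D O_D$, with $K=G$ if $B$ is empty. By Lemma \ref{outside},
\begin{equation}\label{inO}
\text{every large connected subset of $G\setminus C_D$ lies in $O_D$.}
\end{equation}
So every large component of $G\setminus B$ lies in $K$. The set $K$ is a union of components of $G\setminus B$. By Lemma \ref{parity}, it is either empty or a single component.

We show that every $x\in G$ is within distance $|\zeta|$ of $K$. Assume that $x\notin K$, and fix a geodesic from $x$ to $\zeta x$. If $x\in I_D$, then $\zeta x\in O_D$, and so the geodesic meets $C_D$. Thus $x\in I_D$ for only finitely many $D$. Among these, choose $D$ with $I_D$ maximal under inclusion.

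Let $y$ be the first vertex of the geodesic in $O_D$. Its predecessor lies in $C_D$, so $y\in D$. Suppose that $y\in I_{D'}$ for some $D'$. Then $D'\neq D$. The set $D$ is connected and avoids $C_{D'}$, so $D\subseteq I_{D'}$. Therefore $O_{D'}$ is a large connected set which avoids $C_D$, and \eqref{inO} gives $O_{D'}\subseteq O_D$. Hence $I_D\subseteq I_{D'}$. The inclusion is strict because of $y$, which contradicts maximality. We conclude that $y\in K$.

In particular, for each $n$ there is $b_n$ with $|b_n|\leq|\zeta|$ and $b_n\zeta^n\in K$. Infinitely many of the $b_n$ coincide, so $K$ meets some line in an infinite set. \qed

\subsection{Anchors}
We need a version of the Core Lemma with constants independent of $B$.

\begin{definition}
A point $h\in G$ is an \textit{$L$-anchor} of $B$ if there is a path of length at most $L$ in $G\setminus B$ from $h$ to $\zeta^nh$ for some $n\neq 0$.
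\end{definition}

If $B$ is thin, such a path lies in $K(B)$. An $L$-anchor of $B$ is also an $L$-anchor of every subset of $B$.

\begin{lemma}\label{anchor}
There is an integer $L$ with the following properties.
\begin{enumerate}
\item For every thin set $B$, each point of $G$ is within distance $L$ of an $L$-anchor of $B$.
\item For every $R$ there is $L'\geq1$ such that, for every thin set $B$, any two $L$-anchors of $B$ at distance at most $R$ are joined in $G\setminus B$ by a path of length at most $L'$.
\end{enumerate}
\end{lemma}
\begin{proof}
If a set is not thin, then neither is some finite subset of it. Hence the thin sets form a compact subspace $\mathcal T$ of $\{0,1\}^G$. For fixed $h$ and $L$, the condition that $h$ is an $L$-anchor of $B$ depends on finitely many coordinates of $B$.

Consider the set of $B\in\mathcal T$ that have an $L$-anchor within distance $L$ of $1$. These sets are open and increase with $L$. By the Core Lemma they cover $\mathcal T$, so one of them equals $\mathcal T$. Right translation gives (1).

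For (2), we may translate so that the two anchors are $1$ and $h$, with $|h|\leq R$. For each such $h$, the set of $B\in\mathcal T$ having both points as $L$-anchors is compact. For each $B$ in this set, both points lie in $K(B)$, so they are joined by a path in $G\setminus B$. The same path works for all nearby $B$. Compactness bounds the length that is needed.
\end{proof}

\section{Proof of the Main Theorem}
\subsection{Outline of the Proof}
Call the $i$th coordinate \textit{rational} for $\rho$ if all translation vectors of all the maps $\rho(s)$, $s\in S$, have rational $i$th entry. We argue by induction on the number of coordinates that are not rational. The inductive step goes as follows.
\begin{itemize}
\item[--] We perturb one irrational coordinate to make it rational. In the perturbed action, $z$ has finite order.
\item[--] We deduce that a nonperiodic point comes near the cuts in this coordinate only at a thin set of times $g\in G$.
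\item[--] Along the core of this thin set, the orbit can slide in the chosen coordinate. This defines a flow on the nonperiodic points which commutes with $G$.
\item[--] A second, much smaller perturbation follows a nonperiodic orbit forever, up to this flow. This contradicts the induction hypothesis.
\end{itemize}

\subsection{Base Case}
If all coordinates are rational, then all translation vectors lie in $\frac1N\Z^d$ for some $N$. Every orbit has at most $N^d$ points, so $\rho(z)$ has finite order.

\subsection{Rational Approximations}
From now on, assume that the first coordinate is not rational for $\rho$, and that Theorem \ref{main} holds for all homomorphisms $G\to\Rec_d$ with fewer irrational coordinates. We write $gp=\rho(g)p$ and $e=(1,0,\dots,0)$. We also write $p=(t(p),u(p))$, where $t(p)$ is the first coordinate.

Choose a set $A=\{0=a_0<a_1<\dots<a_m=1\}$ and a finite partition $\mathcal U$ of $[0,1)^{d-1}$ into boxes so that every $s\in S$ is a translation on each \textit{cell}
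\[
[a_{j-1},a_j)\times U,\qquad U\in\mathcal U .
\]
Let $\Gamma\subset\R$ be the group generated by $A$ and the first entries of the translation vectors. Fix a basis of $\Gamma$ and the corresponding $\ell^1$ norm. Then $c(g,p)=t(gp)-t(p)$ is a cocycle with values in $\Gamma$. Choose $M$ which bounds all $\|c(s,p)\|$ for $s\in S$ and all $\|a\|$ for $a\in A$. The set
\[
F=\{a+\gamma : a\in A,\ \gamma\in\Gamma,\ \|\gamma\|\leq(2r+1)M\}
\]
is finite. Choose $\delta>0$ so that distinct points of $F$ are at least $2\delta$ apart.

\begin{definition}
A homomorphism $\theta:\Gamma\to\Q$ is \textit{admissible} if $\theta(1)=1$ and $|\theta(f)-f|<\delta/2$ for all $f\in F$.
\end{definition}

An admissible $\theta$ is strictly increasing on $F$. There are admissible maps which move any given finite subset of $\Gamma$ as little as we wish. To find one, extend $1$ to a basis of $\Q\Gamma$ and send the other basis elements to nearby rational numbers.

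Let $\theta$ be admissible. To each cell $[a_{j-1},a_j)\times U$ corresponds the \textit{$\theta$-cell} $[\theta(a_{j-1}),\theta(a_j))\times U$, and the $\theta$-cells partition $X$. Suppose that $s\in S$ translates a cell by $(\gamma,v)$. For $q$ in the corresponding $\theta$-cell, define
\[
\rho_\theta(s)q=q+(\theta(\gamma),v),\qquad c_\theta(s,q)=\gamma .
\]
Rational perturbation is used in \cite{DFG1} to prove that finitely presented groups of interval exchanges are residually finite. Here we perturb a single coordinate.

\begin{lemma}\label{approx}
These formulas extend to a homomorphism $\rho_\theta:G\to\Rec_d$ and a cocycle $c_\theta:G\times X\to\Gamma$ for $\rho_\theta$. There is $k_\theta\geq1$ such that
\[
\rho_\theta(z^{k_\theta})=1\quad\text{and}\quad c_\theta(z^{k_\theta},q)=0\ \text{ for all }q\in X.
\]
\end{lemma}
\begin{proof}
Let $q=(t',u)\in X$. Let $t$ be the largest $f\in F$ with $\theta(f)\leq t'$. Then $t\in[0,1)$, and for all $f\in F$ we have $t\geq f$ if and only if $t'\geq\theta(f)$. Taking $f=a_j-\gamma$, we get
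\[
t+\gamma\in[a_{j-1},a_j)\iff t'+\theta(\gamma)\in[\theta(a_{j-1}),\theta(a_j))
\qquad\text{for }\|\gamma\|\leq rM.
\]
Apply a word of length at most $r$, letter by letter, to $(t,u)$ using $\rho$ and to $q$ using $\rho_\theta$. By induction, after each letter the two points have the form $(t+\gamma,\bar u)$ and $(t'+\theta(\gamma),\bar u)$, and they lie in corresponding cells. Here $\gamma$ is the sum of the values of $c_\theta$ so far.

In particular, each $\rho_\theta(s)$ maps $X$ into $X$. If the word is a relator, then at the end $\gamma=0$ and $\bar u=u$. So every relator acts trivially and has zero sum of $c_\theta$. Since the words $ss^{-1}$ are relators, the maps $\rho_\theta(s)$ are bijections. This proves the first statement.

The first coordinate is rational for $\rho_\theta$, and the other entries of the translation vectors have not changed. By the induction hypothesis, $\rho_\theta(z)$ has finite order $k_\theta$. Lemma \ref{drift} gives $c_\theta(z^{k_\theta},q)=0$.
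\end{proof}

\subsection{Slab Lemma}
Fix one admissible map $\theta_0$. We use the terminology of Section \ref{thin} with $\zeta=z^{k_{\theta_0}}$. Let $Y\subseteq X$ be the set of points that are not periodic under $\rho(z)$. It is $G$-invariant because $z$ is central. For $p\in X$ and $0<\alpha\leq\delta$, define
\[
B(p,\alpha)=\{g\in G: |t(gp)-a|<\alpha\text{ for some }a\in A\}.
\]
Note that $B(hp,\alpha)=B(p,\alpha)h^{-1}$.

\begin{lemma}[Slab]\label{slab}
If $p\in Y$ and $0<\alpha\leq\delta$, then $B(p,\alpha)$ is thin.
\end{lemma}
\begin{proof}
It suffices to treat $B=B(p,\delta)$. For $g\in B$ there is a unique expression $t(gp)=a+\sigma$ with $a\in A$ and $|\sigma|<\delta$. Call $\sigma$ the \textit{offset} of $g$. Suppose that $g'\in B$ has $t(g'p)=a'+\sigma'$ and $\dist(g,g')\leq 2r+1$. Then
\[
a'+\sigma'=a+\gamma+\sigma\quad\text{with}\quad\|\gamma\|\leq(2r+1)M.
\]
The points $a'$ and $a+\gamma$ of $F$ are less than $2\delta$ apart, so they coincide. Hence $\sigma'=\sigma$.

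Let $D$ be a component of $B^+$. By the previous paragraph, all points of $B\cap D$ have the same offset $\sigma$. Therefore
\[
t(hp)=\sigma+f(h)\quad\text{with}\quad f(h)\in F\qquad\text{for all }h\in D.
\]
For $a\in A$ and $f\in F$ we have
\[
\sigma+f\geq a\iff\sigma+\theta_0(f)\geq\theta_0(a).
\]
This is clear if $f=a$. Otherwise $f-a$ and $\theta_0(f)-\theta_0(a)$ have the same sign, and both exceed $\delta$ in absolute value. It follows that the point
\[
q(h)=\big(\sigma+\theta_0(f(h)),\,u(hp)\big)
\]
lies in the $\theta_0$-cell corresponding to the cell of $hp$. So if $h$ and $sh$ both belong to $D$, then
\[
q(sh)=\rho_{\theta_0}(s)q(h),\qquad f(sh)-f(h)=c_{\theta_0}(s,q(h)).
\]

Now suppose that $h$ and $\zeta^nh$ belong to $D$. Follow a path between them in $D$ and apply Lemma \ref{approx}. We obtain $q(\zeta^nh)=q(h)$ and $f(\zeta^nh)=f(h)$. Thus $\zeta^nhp=hp$. Since $p\in Y$, this forces $n=0$.
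\end{proof}

For $p\in Y$, write $K(p,\alpha)$ for the core of $B(p,\alpha)$. The uniqueness of the core gives
\[
K(p,\delta)\subseteq K(p,\alpha),\qquad K(hp,\alpha)=K(p,\alpha)h^{-1}.
\]

\subsection{The Commuting Flow}
\begin{lemma}\label{flow}
There is an action $(\varphi_\tau)_{\tau\in\R}$ of $\R$ by bijections of $Y$ which commutes with $G$ and satisfies
\begin{equation}\label{slide}
g\varphi_\tau(p)=gp+\tau e\qquad\text{for } p\in Y,\ g\in K(p,\delta),\ |\tau|<\delta/2.
\end{equation}
\end{lemma}
\begin{proof}
Let $p\in Y$ and $|\tau|<\alpha\leq\delta$. If $g\notin B(p,\alpha)$, then $gp$ and $gp+\tau e$ lie in the same cell. Hence $s(gp+\tau e)=sgp+\tau e$ for every $s\in S$. As $K(p,\alpha)$ is connected, the point
\[
\varphi_\tau(p)=g^{-1}(gp+\tau e),\qquad g\in K(p,\alpha),
\]
does not depend on $g$. It does not depend on $\alpha$ either, since $K(p,\delta)\subseteq K(p,\alpha)$. This defines $\varphi_\tau$ for $|\tau|<\delta$. The relation $K(hp,\alpha)=K(p,\alpha)h^{-1}$ gives $\varphi_\tau(hp)=h\varphi_\tau(p)$.

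By the Core Lemma, there is $b\in G$ such that $b\zeta^n\in K(p,\delta)$ for infinitely many $n$. For these $n$ the points $b\zeta^n\varphi_\tau(p)=b\zeta^np+\tau e$ are distinct. Therefore $\varphi_\tau(p)\in Y$.

Let $|\sigma|,|\tau|<\delta/2$ and $p'=\varphi_\tau(p)$. For $g\in K(p,\delta)$ we have $gp'=gp+\tau e$, so $g\notin B(p',\delta/2)$. Since $K(p,\delta)$ is connected and large, it lies in $K(p',\delta/2)$. Thus, for $g\in K(p,\delta)$,
\[
g\varphi_\sigma(p')=gp'+\sigma e=gp+(\sigma+\tau)e=g\varphi_{\sigma+\tau}(p).
\]
We have shown that $\varphi_\sigma\varphi_\tau=\varphi_{\sigma+\tau}$ for $|\sigma|,|\tau|<\delta/2$, and clearly $\varphi_0$ is the identity. Such a local action of $\R$ extends to an action: for any $\tau$, put $\varphi_\tau=(\varphi_{\tau/n})^n$ with $n$ large.
\end{proof}

\subsection{The Inductive Step}
Let $L$ be given by Lemma \ref{anchor}, and let $L'$ be the constant of that lemma for $R=|z|+2L$. Choose a second admissible map $\theta$ such that
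\begin{equation}\label{small}
|\theta(\gamma)-\gamma|<\delta/4\qquad\text{whenever }\|\gamma\|\leq ML'.
\end{equation}
This applies in particular to the elements of $A$. Call $q\in Y$ \textit{good} if $1$ is an $L$-anchor of $B(q,\delta/2)$. If $p\in Y$ and $h$ is an $L$-anchor of $B(p,\delta/2)$, then $hp$ is good. So good points exist whenever $Y$ is nonempty.

\begin{lemma}\label{step}
Let $q$ be good, and let $y\in G$ satisfy $|y|\leq|z|+L$. There is $h\in G$ with $\dist(h,y)\leq L$ such that $\rho_\theta(h)q$ is good and
\[
\rho_\theta(h)q=\varphi_\sigma(hq),\qquad\text{where }\sigma=\theta(\gamma)-\gamma\text{ and }\gamma=c_\theta(h,q).
\]
\end{lemma}
\begin{proof}
Choose an $L$-anchor $h$ of $B(q,\delta)$ with $\dist(h,y)\leq L$. Then $|h|\leq R$, and both $1$ and $h$ are $L$-anchors of $B(q,\delta/2)$. They are joined by a path $1=h_0,h_1,\dots,h_l=h$ outside $B(q,\delta/2)$ with $l\leq L'$.

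Put $\gamma_i=c(h_i,q)$ and $\sigma_i=\theta(\gamma_i)-\gamma_i$. By \eqref{small}, we have $|\sigma_i|<\delta/4$, and $\theta$ moves each point of $A$ by less than $\delta/4$. The number $t(h_iq)$ is at distance at least $\delta/2$ from $A$. Hence $h_iq+\sigma_ie$ lies in the $\theta$-cell corresponding to the cell of $h_iq$. Induction on $i$ gives
\[
\rho_\theta(h_i)q=h_iq+\sigma_ie,\qquad c_\theta(h_i,q)=\gamma_i .
\]
Take $i=l$, so that $\sigma_l=\sigma$. Since $h\in K(q,\delta)$, equation \eqref{slide} yields
\[
\rho_\theta(h)q=hq+\sigma e=h\varphi_\sigma(q)=\varphi_\sigma(hq).
\]

It remains to check that this point is good. Take a path which shows that $h$ is an $L$-anchor of $B(q,\delta)$. It lies in $K(q,\delta)$. By \eqref{slide} and the bound $|\sigma|<\delta/4$, it avoids $B(\varphi_\sigma(q),\delta/2)$. So $h$ is an $L$-anchor of the latter set, and $h\varphi_\sigma(q)$ is good.
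\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that $Y$ is nonempty, and let $q_0$ be a good point. We construct $g_n\in G$ with $\dist(g_n,z^n)\leq L$ such that $q_n=\rho_\theta(g_n)q_0$ is good and
\begin{equation}\label{shadow}
q_n=\varphi_{\tau_n}(g_nq_0),\qquad \tau_n=\theta\big(c_\theta(g_n,q_0)\big)-c_\theta(g_n,q_0).
\end{equation}
Start with $g_0=1$. Given $g_n$, apply Lemma \ref{step} to $q=q_n$ and $y=z^{n+1}g_n^{-1}$, and put $g_{n+1}=hg_n$. Then $\dist(g_{n+1},z^{n+1})=\dist(h,y)\leq L$. The point $q_{n+1}=\rho_\theta(h)q_n$ is good, and
\[
q_{n+1}=\varphi_\sigma(hq_n)=\varphi_{\sigma+\tau_n}(g_{n+1}q_0).
\]
The cocycle identity for $c_\theta$ shows that $\sigma+\tau_n=\tau_{n+1}$. This completes the construction.

Write $g_n=b_nz^n$ with $|b_n|\leq L$. There are $n\neq n'$ with $b_n=b_{n'}$ and $n\equiv n'\pmod{k_\theta}$. By Lemma \ref{approx}, we have $q_n=q_{n'}$ and $\tau_n=\tau_{n'}$. Since $\varphi_{\tau_n}$ is a bijection, \eqref{shadow} gives $g_nq_0=g_{n'}q_0$. Thus $z^nq_0=z^{n'}q_0$, which contradicts $q_0\in Y$.

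So every point of $X$ is periodic under $\rho(z)$. Each homomorphism $g\mapsto\rho(g)^E$ has the same rational coordinates as $\rho$, so the same argument applies to it. By Lemma \ref{periodic}, $\rho(z)$ has finite order.
\end{proof}

\section{Products of Minimal Systems}
In this section we prove the first statement of Theorem \ref{product}. For the induction, we allow some of the minimal systems $(X_i,T_i)$ to be finite cycles. Let $\Omega=X_1\times\dots\times X_d$, and write $T^v$ for the action of $v\in\Z^d$. We consider actions of $G$ on $\Omega$ given by a continuous cocycle $c:G\times\Omega\to\Z^d$, in the sense that
\[
gx=T^{c(g,x)}x.
\]
When all factors are Cantor sets, $\Z^d$ acts freely, so every homomorphism $G\to\mathcal F$ has this form.

\begin{lemma}
For every such action, there is $k\geq1$ with $c(z^k,x)=0$ for all $x\in\Omega$.
\end{lemma}
\begin{proof}
It is enough to show that every point is periodic under $z$. Indeed, by Lemma \ref{drift}, the open sets $\{x: c(z^n,x)=0\}$ with $n\geq1$ then cover $\Omega$. We can take for $k$ the product of the indices in a finite subcover.

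We use induction on the number of infinite factors. If there are none, every point is periodic. Suppose that $X_1$ is infinite. Let $M\geq1$ be an integer which bounds all $\|c(s,x)\|$ for $s\in S$, and put $N=(2r+3)M$. Choose a clopen partition of $X_1$ such that each $c(s,x)$ depends only on $x_2,\dots,x_d$ and the atom containing $x_1$. Code the orbits of $T_1$ by this partition, and call a word \textit{allowed} if it occurs in some coding.

Let $w$ be an allowed word of length $N+1$. By minimality, $wvw$ is allowed for some $v$. Every word of length $2rM+1$ in the periodic sequence $(wv)^\infty$ is then allowed. Replace $X_1$ by the shift orbit of this sequence, and let the generators act by the same rules. A relator reads only the letters within distance $rM$ of its starting position, so the sum of the cocycle along it is still zero. We obtain an action of $G$ with fewer infinite factors, which we call the \textit{periodic model} of $w$. The induction hypothesis gives an integer $k_w$ for this action. Let $\zeta=z^k$, where $k$ is the product of the finitely many $k_w$.

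Suppose that $x$ is not periodic under $z$, and let $f(g)$ be the first entry of $c(g,x)$. We claim that a connected set $P\subseteq G$ on which $f$ takes values in an interval of length $N$ is not large. Along a path in $P$, the generators read the coding of $x_1$ only inside one word $w$ of length $N+1$. The periodic model of $w$ therefore follows this path with the same values of the cocycle. If the path joins $h$ to $\zeta^nh$, we get $c(\zeta^n,hx)=0$. Then $\zeta^nx=x$, so $n=0$. This proves the claim.

Now let
\[
B=\{g\in G: f(g)\in[0,M]+N\Z\}.
\]
The function $f$ changes by at most $M$ along an edge. On $B^+$ it takes values in $[-rM,(r+1)M]+N\Z$, and consecutive intervals of this set are $2M$ apart. So each component of $B^+$ is mapped into one interval, and $B$ is thin by the claim. Each component of $G\setminus B$ is mapped into one interval $(M,N)+jN$, so none of them is large. This contradicts the Core Lemma.
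\end{proof}

\section{Solvable Subgroups}
\subsection{Proof of Corollary \ref{nilp}}
The group $H$ is finitely presented and its center is generated by a distorted element. By Theorem \ref{main}, it does not embed in $\Rec_d$.

A finitely generated nilpotent subgroup of $\Rec_d$ has a torsion-free subgroup $Q$ of finite index. Suppose that $Q$ is not abelian. Take $x$ in the second term of its upper central series but not in its center, and take $y\in Q$ with $[x,y]\neq1$. Then $[x,y]$ is central in $Q$ and has infinite order. This gives a homomorphism $H\to\Rec_d$ under which $z$ has infinite order, contrary to Theorem \ref{main}. \qed

\subsection{Proof of Theorems \ref{solv} and \ref{product}}
We use the following theorem of Le Boudec and Matte Bon \cite{LM}. Let $Q$ be a solvable group of finite rank with a finite symmetric generating set $S$, and assume that $Q$ is not virtually nilpotent. Then, for every faithful action of $Q$ on a set $\Omega$, the function
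\[
n\mapsto\max_{p\in\Omega}\#\{gp: |g|\leq n\}
\]
grows at least exponentially.

For a finitely generated subgroup of $\Rec_d$, this function is bounded by a polynomial. Indeed, $gp-p$ is a sum of at most $|g|$ vectors from a fixed finite set. So a finitely generated solvable subgroup of finite rank is virtually nilpotent. By Corollary \ref{nilp}, it is virtually abelian. For a virtually solvable group, we apply this to a solvable subgroup of finite index.

Conversely, every finitely generated virtually abelian group embeds in $\Rec_1$ \cite[Proposition 1]{DFG2}, and $\Rec_1$ embeds in $\Rec_d$. This proves Theorem \ref{solv}.

Orbits of finitely generated subgroups of $\mathcal F$ also grow polynomially. In view of Section 5, the same two arguments give the second statement of Theorem \ref{product}. \qed

\subsection{Two Examples}\label{examples}
The first example shows that for $d\geq 2$ the finite rank hypothesis in Theorem \ref{solv} cannot be replaced by the absence of torsion. Let $\alpha$ be irrational, let $\chi$ be the indicator function of $[0,1/2)\subset\R/\Z$, and define $a,b\in\Rec_2$ modulo $1$ by
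\[
a(x,y)=(x+\alpha,y),\qquad b(x,y)=(x,y+\alpha\chi(x)).
\]
The functions $\chi(x-n\alpha)$ have pairwise disjoint sets of discontinuities, so they are linearly independent. The conjugates $a^nba^{-n}$ therefore form a basis of a free abelian group, and $\langle a,b\rangle\cong\Z\wr\Z$. This group is torsion-free and metabelian, and it is not virtually abelian.

The second example shows that Theorem \ref{product} does not extend to arbitrary free actions of $\Z^d$ on Cantor sets. By Assouad's theorem \cite{A}, the square root of the word metric on $H$ embeds bi-Lipschitzly in some $\R^d$. Scaling and rounding gives an injective Lipschitz map $j:H\to\Z^d$. Color $j(h)$ by the tuple of vectors $j(sh)-j(h)$, where $s$ runs over the generators, and leave the other points of $\Z^d$ blank.

On the orbit closure of this coloring, let $s$ move the origin by the vector recorded there, and let it do nothing if the origin is blank. The relations of $H$ are local conditions, so they hold on the whole orbit closure. Take the diagonal product with a free action of $\Z^d$ on a Cantor set. Since $j$ is injective, $H$ embeds in the topological full group of the resulting free action.

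\end{document}
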